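\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,leftmargin=*,topsep=3pt,itemsep=3pt}
\numberwithin{equation}{section}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\CMet}{\mathsf{CMet}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\Term}{\mathscr T}
\newcommand{\two}{\mathbf 2}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alg}{\mathsf{Alg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
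\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finitary Monads on Posets, Metric Spaces\\ and Other Continuous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Finitary monads on the category of metric spaces are shown to be exactly
  the free-algebra monads of equicontinuous varieties, in which arities and
  premises are finite lists of strict bounds $d(x,y)<r$. The enriched ones
  correspond to varieties with nonexpanding operations. This solves a problem
  left open by Rosick\'y. The theorem is proved for all categories given by
  Horn axioms on relations with values in continuous lattices; its two-valued
  case contains the theorem of Ad\'amek, Ford, Milius and Schr\"oder on
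  posets. Continuity of the lattices cannot be dropped. Finitary monads on
  complete metric spaces are characterized as well.
\end{abstract}

\section{Introduction}\label{S:intro}

Over sets, a monad can be presented by finitary operations and equations
precisely when it is \emph{finitary}, i.e.\ preserves filtered (equivalently,
directed) colimits. Ad\'amek, Ford, Milius and Schr\"oder~\cite{AFMS} carried
this over to the category $\Pos$ of posets. They use finite posets both as
arities of operations and as contexts of inequations. The resulting varieties
correspond to the finitary monads on $\Pos$, and those with monotone
operations correspond to the enriched finitary monads.

Their argument depends on $\Pos$ being locally finitely presentable. This
fails badly for the category $\Met$ of metric spaces (distance $\infty$
allowed) and nonexpanding maps, whose only finitely presentable object is the
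empty space. The extensions of~\cite{AFMS} to $\Met$ therefore describe the
\emph{countably} accessible monads, using operations of countable
arity~\cite{FMS,Ros,ADV,MGR}. Rosick\'y~\cite[Sec.~1]{Ros} records the
characterization of the finitary monads on $\Met$ as unknown. We solve this
problem by extending both halves of the theorem of~\cite{AFMS} to a class of
categories that contains $\Pos$ and $\Met$. Let us explain the three
ingredients in the metric case.

First, arities and contexts are \emph{open}. A context $\Gamma$ is a finite
set of variables with finitely many strict bounds $d(x,y)<r$, and an
operation of arity $\Gamma$ is defined on the tuples that obey these bounds.
Axioms have an open context but a closed conclusion:
\[
  \Gamma\vdash d(s,t)\le\varepsilon .
\]
Second, axioms are \emph{guarded}: if an operation requiring $d(x,y)<r$ is
applied to terms $s,t$, then either that bound belongs to the context, or
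another axiom bounds $d(s,t)$ by a number smaller than $r$. A \emph{variety}
is a category of algebras presented by a guarded set of axioms. Third, a
variety is \emph{equicontinuous} if each operation, restricted to any
strictly tighter bounds, has a modulus of uniform continuity common to all
algebras of the variety. Such a modulus can itself be written as a set of
axioms. Equicontinuity is automatic for \emph{coherent} algebras, those with
nonexpanding operations.

Replacing $<$ by the way-below relation, we obtain the same concepts for
relations with values in continuous lattices. Our base category $\K$ is given
by a \emph{continuous Horn theory} of such relations. This covers posets,
models of finitary relational Horn theories, metric, ultrametric and
pseudometric spaces, and categories enriched in a continuous quantale. For
every such $\K$ we prove the following.
\begin{enumerate}[label=(\alph*)]
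\item Every variety is monadic over $\K$, and its monad is finitary iff the
  variety is equicontinuous. Every finitary monad on $\K$ arises in this way
  (Theorems~\ref{T:monadic}, \ref{T:equi} and~\ref{T:main}).
\item The enriched finitary monads on $\K$ are precisely the monads of
  varieties of coherent algebras (Corollary~\ref{C:enriched}).
\item A finitary monad can be presented with total operations iff it
  preserves surjections (Proposition~\ref{P:discrete}).
\end{enumerate}
Over $\Pos$, guards and equicontinuity impose no restriction, and (a) and (b)
become the main results of~\cite{AFMS}. Passing to complete algebras, we also
characterize the ordinary and the enriched finitary monads on complete metric
spaces (Theorem~\ref{T:complete}).

Could one do with less? Unguarded axioms need not have free algebras,
equicontinuity is not automatic, and total operations do not suffice
(Examples~\ref{E:needed} and~\ref{E:mid}). Moreover, the correspondence fails
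for every complete lattice of values that is not continuous
(Proposition~\ref{P:sharp}). The role of strict bounds is visible even
without operations:

\begin{example}\label{E:intro}
  Let $2_r$ be the space of two points at distance $r$.
  Rosick\'y~\cite[Sec.~3]{Ros} observed that the axiom
  $d(x,y)\le 1\vdash x=y$ presents a monad that is not finitary. Indeed, this
  monad fixes the spaces $2_{1+1/n}$ and collapses their colimit $2_1$. In
  contrast, $d(x,y)<1\vdash x=y$ presents a finitary monad by~(a).
\end{example}

\paragraph{Related work}
Objects of the base category were used as arities by Kelly and
Power~\cite{KP}; see Bourke and Garner~\cite{BG} for a general framework. The
closest extension of~\cite{AFMS} is due to Ford, Milius and
Schr\"oder~\cite{FMS}, who describe the $\lambda$-accessible enriched monads
on the models of a $\lambda$-ary Horn theory. Metric spaces require
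$\lambda=\omega_1$. For smaller cardinals they obtain the passage from
theories to monads and show that its converse fails. The classification of
$\lambda$-accessible metric monads, and of the surjection-preserving ones, by
Ad\'amek, Dost\'al and Velebil~\cite{ADV} likewise needs uncountable
$\lambda$. Ad\'amek~\cite{Ada} characterizes the monads presented by the
unconditional quantitative equations of Mardare, Panangaden and
Plotkin~\cite{MPP}; these form a proper subclass of the enriched finitary
monads.

Several of our tools have precedents. The partial evaluation of terms, the
monadicity argument, the shape of the variety associated with a monad and the
treatment of coherence are adapted from~\cite{AFMS}. Guards are a strict form
of the well-formedness conditions in~\cite{FMS,MGR}. Prescribed moduli of
continuity are standard in continuous logic~\cite{BBHU}. Continuity
conditions on axioms for metric algebras with total operations were studied
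by Weaver~\cite{Wea} and Hino~\cite{Hino} in connection with reduced products
and ultraproducts, and in~\cite{MPP} in connection with completion. The idea
of replacing finitely presentable objects by way-below approximations
underlies the continuous categories of Johnstone and Joyal~\cite{JJ}.

\section{Continuous Horn Theories}\label{S:horn}

Our base categories are lattice-valued versions of those in~\cite{FMS}, from
which we take the treatment of equality. A reader interested only in metric
spaces can use the dictionary in Example~\ref{E:horn}\ref{E:horn:met}
throughout.

\begin{remark}\label{R:lattice}
  In a complete lattice, $a$ is \emph{way below} $b$, written $a\ll b$, if
  every directed set $D$ with $b\le\bigvee D$ has an element above $a$. This
  implies $a\le b$, and $a'\le a\ll b\le b'$ implies $a'\ll b'$. The lattice
  is \emph{continuous} if $b=\bigvee\{a\mid a\ll b\}$ for all $b$. Continuous
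  lattices have the following properties~\cite[Sec.~I-1]{GHK}:
  \begin{align}
    a\ll c &\implies a\ll b\ll c\text{ for some }b,\label{eq:interp}\\
    a\ll\textstyle\bigvee D &\implies a\ll b\text{ for some }b\in D
    \qquad(D\text{ directed}).\label{eq:open}
  \end{align}
  In the two-chain $\two$, the relation $\ll$ is $\le$. The interval
  $[0,\infty]$ with the reversed order is continuous, and there $r\ll s$ iff
  $s<r$ (as numbers) or $r=\infty$.
\end{remark}

\begin{definition}
  Let $\Pi$ be a set of relation symbols $R$, each with a finite arity
  $n\ge1$ and a continuous lattice $L_R$.
  \begin{enumerate}
  \item A \emph{structure} is a set $X$ with maps $R_X\colon X^n\to L_R$. A
    \emph{morphism} is a map $f\colon X\to Y$ with
    $R_X(\vec p)\le R_Y(f\vec p)$ for all $R$ and all tuples $\vec p$.
  \item An \emph{atom} over a set $S$ is a triple $(a,R,\vec s)$ with
    $a\in L_R$ and $\vec s\in S^n$. A map $f\colon S\to X$ \emph{satisfies}
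    it if $a\le R_X(f\vec s)$, and \emph{strictly satisfies} it if
    $a\ll R_X(f\vec s)$.
  \item A \emph{context} $\Gamma$ is a finite set $|\Gamma|$ of variables
    with a finite set of atoms over $|\Gamma|$. It is \emph{discrete} if it
    has no atoms. A map $|\Gamma|\to X$ \emph{satisfies} $\Gamma$ if it
    satisfies all these atoms, and it is a \emph{valuation} of $\Gamma$ if it
    strictly satisfies them. The set of valuations is denoted by $X^\Gamma$.
  \end{enumerate}
\end{definition}

\noindent Both kinds of satisfaction are preserved by composition with
morphisms. We write an atom as $a\ll R(\vec s)$ when it belongs to a context,
and as $a\le R(\vec s)$ otherwise.

\begin{definition}
  A \emph{Horn axiom} $\Gamma\vdash\alpha$ consists of a context and an atom
  over $|\Gamma|$. It holds in $X$ if every $f\in X^\Gamma$ satisfies
  $\alpha$. A \emph{continuous Horn theory} consists of a set of Horn axioms,
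  whose models we call \emph{prespaces}, and a set $\Eq$ of atoms over
  $\{x,y\}$. We require that in every prespace $X$ the relation
  \[
    p\sim q\quad\text{iff}\quad (x\mapsto p,\ y\mapsto q)
    \text{ satisfies all atoms in }\Eq
  \]
  is an equivalence, and that $R_X(\vec p)=R_X(\vec q)$ whenever
  $\vec p\sim\vec q$ componentwise. A \emph{space} is a prespace in which
  $\sim$ is equality.
\end{definition}

\begin{example}\label{E:horn}
  \begin{enumerate}
  \item For $\Pos$ take one binary symbol $\sqsubseteq$ with values in
    $\two$, the axioms of preorders, and
    $\Eq=\{x\sqsubseteq y,\ y\sqsubseteq x\}$. Every finitary relational Horn
    theory is an example, too: replace equality by a new $\two$-valued symbol
    $\approx$, add the axioms making it a congruence, and put
    $\Eq=\{x\approx y\}$.
  \item\label{E:horn:met} For $\Met$ take one binary symbol $d$ with values
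    in the reversed interval $[0,\infty]$. Here we always use the numerical
    order. Thus an atom reads $d(x,y)<r$ in a context (it is vacuous if
    $r=\infty$) and $d(x,y)\le r$ elsewhere. The axioms are
    \begin{gather*}
      \{x\}\vdash d(x,x)\le0,\qquad d(x,y)<r\vdash d(y,x)\le r,\\
      d(x,y)<r,\ d(y,z)<s\vdash d(x,z)\le r+s,
    \end{gather*}
    and $\Eq=\{d(x,y)\le0\}$. The prespaces are the pseudometric spaces.
    Further axioms yield $1$-bounded spaces or ultrametric spaces.
  \item Let $(Q,\otimes,k)$ be a quantale whose lattice is continuous. The
    axioms $\{x\}\vdash k\le d(x,x)$ and
    $a\ll d(x,y),\ b\ll d(y,z)\vdash a\otimes b\le d(x,z)$ define the
    $Q$-categories, since $\otimes$ distributes over joins. For
    $\Eq=\{k\le d(x,y),\ k\le d(y,x)\}$ the spaces are the separated ones.
    Using a symbol $\approx$ as in~(1) instead, we get all $Q$-categories,
    and in the same way all pseudometric spaces or all fuzzy relations.
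  \end{enumerate}
\end{example}

\noindent From now on a continuous Horn theory is fixed, and $\K$ is the
category of its spaces.

\begin{remark}\label{R:constr}
  \begin{enumerate}
  \item\label{R:constr:init} Given a possibly large family of maps
    $f_i\colon S\to X_i$ from a set into spaces, put
    $R_S(\vec s)=\bigwedge_iR_{X_i}(f_i\vec s)$. Then the $f_i$ are
    morphisms, and a map $g$ into $S$ satisfies an atom iff all $f_i\cdot g$
    do. Hence $S$ is a prespace, and it is a space if the $f_i$ are jointly
    injective. This yields products, subspaces and equalizers in $\K$.
  \item\label{R:constr:quot} The relations of a prespace $X$ descend to
    $X/{\sim}$. The quotient map leaves their values unchanged, so valuations
    lift along it, and $X/{\sim}$ is a space. Every morphism from $X$ to a
    space factorizes uniquely through the quotient map.
  \item For a context $\Gamma$, apply~\ref{R:constr:init} to all maps from
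    $|\Gamma|$ into spaces that satisfy $\Gamma$, and then
    apply~\ref{R:constr:quot}. We obtain a finite space $\gen\Gamma$ and a
    surjection
    \[
      u_\Gamma\colon|\Gamma|\to\gen\Gamma
    \]
    satisfying $\Gamma$. For every map $f$ into a space $X$ that satisfies
    $\Gamma$ there is a unique morphism $\bar f\colon\gen\Gamma\to X$ with
    $\bar f\cdot u_\Gamma=f$.
  \item A \emph{context map} $m\colon\Gamma\to\Theta$ is a map of variables
    that takes atoms of $\Gamma$ to atoms of $\Theta$. It induces a morphism
    $\gen m\colon\gen\Gamma\to\gen\Theta$ with
    $\gen m\cdot u_\Gamma=u_\Theta\cdot m$, and $f\in X^\Theta$ implies
    $f\cdot m\in X^\Gamma$.
  \end{enumerate}
\end{remark}

\noindent Unlike in $\Pos$, the map $u_\Gamma$ is in general \emph{not} a
valuation: the context $d(x,y)<1$ yields the space $2_1$. The first of the
following concepts makes up for this.

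\begin{definition}
  \begin{enumerate}
  \item A \emph{sharpening} of $\Gamma$ is a context on the same variables
    that contains every atom $a\ll R(\vec z)$ of $\Gamma$ and, with it, some
    atom $b\ll R(\vec z)$ where $a\ll b$.
  \item An \emph{entourage} is a context $V$ on $\{x,y\}$ each of whose atoms
    has the form $a\ll R(\vec z)$, where $a\ll b$ for some atom
    $b\le R(\vec z)$ in $\Eq$. Points $p,q$ are \emph{$V$-close} if $(p,q)$
    is a valuation of $V$, and \emph{weakly $V$-close} if it satisfies $V$.
    For maps these terms are meant pointwise.
  \item The context $\Gamma_V$ consists of two disjoint copies of $\Gamma$,
    with injections $\iota_1,\iota_2\colon\Gamma\to\Gamma_V$, and of the
    atoms of $V$ with $\iota_1(z),\iota_2(z)$ in place of $x,y$, for all
    $z\in|\Gamma|$. Thus its valuations are the maps $[f,g]$, where $f$ and
    $g$ are $V$-close valuations of $\Gamma$.
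  \end{enumerate}
\end{definition}

\begin{remark}\label{R:sharp}
  \begin{enumerate}
  \item\label{R:sharp:1} A map satisfying a sharpening of $\Gamma$ is a
    valuation of $\Gamma$. By~\eqref{eq:interp}, every valuation of $\Gamma$
    is a valuation of some sharpening.
  \item\label{R:sharp:2} Entourages form a directed set under inclusion.
    Every point of a space is $V$-close to itself. Points that are weakly
    $V$-close for all $V$ satisfy $\Eq$, by continuity of the lattices, and
    are therefore equal. In $\Met$ an entourage amounts to a bound
    $d(x,y)<\delta$ with $\delta>0$.
  \end{enumerate}
\end{remark}

\begin{lemma}\label{L:colim}
  Every directed diagram $c_{ij}\colon X_i\to X_j$ in $\K$ has a colimit
  $c_i\colon X_i\to X$, and the $c_i$ are jointly surjective. If a map
  $g\colon|\Gamma|\to X_i$ fulfils $c_i\cdot g\in X^\Gamma$, then
  $c_{ij}\cdot g\in X_j^\Gamma$ for some $j\ge i$. In particular, every
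  valuation in $X$ has the form $c_j\cdot g$ for some $j$ and some valuation
  $g$ in $X_j$.
\end{lemma}
\begin{proof}
  Equip the colimit $e_i\colon X_i\to Y$ of the underlying sets with
  \[\textstyle
    R_Y(e_i\vec p)=\bigvee_{j\ge i}R_{X_j}(c_{ij}\vec p).
  \]
  This is a colimit in the category of structures. The joins are directed and
  contexts are finite, so by~\eqref{eq:open} the cocone $(e_i)$ has the
  stated lifting properties. Hence every Horn axiom holding in all $X_i$
  holds in $Y$. Thus $Y$ is a prespace, and $X=Y/{\sim}$ is the colimit in
  $\K$. The lifting properties pass to $X$ because the quotient map is
  surjective and leaves the values of relations unchanged.
\end{proof}

\begin{lemma}\label{L:two}
  \begin{enumerate}
  \item\label{L:two:1} Every space $X$ is a directed colimit
    $\bar e_i\colon\gen{\Gamma_i}\to X$, where the $e_i\in X^{\Gamma_i}$ are
    jointly surjective valuations and the connecting morphisms are
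    $\gen{m_{ij}}$ for context maps with $e_j\cdot m_{ij}=e_i$.
  \item\label{L:two:2} The space $\gen\Gamma$ is the directed colimit of the
    spaces $\gen{\Gamma_V}$, where $V$ ranges over all entourages. The
    colimit maps fulfil $c_V\cdot\gen{\iota_1}=\id=c_V\cdot\gen{\iota_2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item Take all contexts $\Gamma_i$ with $|\Gamma_i|\subseteq X$ for which
    the inclusion $e_i$ is a valuation, ordered by inclusion of variables and
    atoms. A cocone with vertex $Y$ amounts to a map $h\colon X\to Y$ such
    that $a\ll R_X(\vec p)$ implies $a\le R_Y(h\vec p)$. By continuity of
    $L_R$, this says that $h$ is a morphism.
  \item A cocone with vertex $Y$ amounts to two maps $|\Gamma|\to Y$ that
    satisfy $\Gamma$ and are weakly $V$-close for all $V$, i.e.\ equal. This
    is the same as a morphism $\gen\Gamma\to Y$.\qedhere
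  \end{enumerate}
\end{proof}

\begin{corollary}\label{C:auto}
  Let $T$ be a finitary endofunctor of $\K$. For every $t\in T\gen\Gamma$ and
  every entourage $W$ there is an entourage $V$ such that
  $T\gen{\iota_1}(t)$ and $T\gen{\iota_2}(t)$ are $W$-close in
  $T\gen{\Gamma_V}$.
\end{corollary}

\noindent Indeed, $T$ preserves the colimit in
Lemma~\ref{L:two}\ref{L:two:2}, and $Tc_V$ sends both points to $t$, which is
$W$-close to itself. Now apply Lemma~\ref{L:colim} to the context $W$. Note
that $T$ is not assumed to be enriched.

\section{Varieties with Open Arities}\label{S:var}

\begin{notation}
  For maps $f_1,\dots,f_n\colon S\to X$ into a space and $n$-ary $R\in\Pi$ we
  put
  \[\textstyle
    R(f_1,\dots,f_n)=\bigwedge_{s\in S}R_X(f_1(s),\dots,f_n(s)).
  \]
  As in~\cite{FMS}, an endofunctor $T$ of $\K$, or a monad carried by it, is
  \emph{enriched} if $R(f_1,\dots,f_n)\le R(Tf_1,\dots,Tf_n)$ for all $R$ and
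  all parallel morphisms $f_j$. This means locally monotone for $\Pos$, and
  locally nonexpanding for $\Met$.
\end{notation}

\begin{definition}
  A \emph{signature} is a set $\Sigma$ of operation symbols, each having a
  context as its arity; $\Sigma_\Gamma$ denotes the symbols of arity
  $\Gamma$. A \emph{$\Sigma$-algebra} is a space $A$ with functions
  \[
    \sigma_A\colon A^\Gamma\to A\qquad(\sigma\in\Sigma_\Gamma).
  \]
  A \emph{homomorphism} is a morphism $h\colon A\to B$ with
  $h(\sigma_A(f))=\sigma_B(h\cdot f)$ for all $\sigma\in\Sigma_\Gamma$ and
  $f\in A^\Gamma$. The algebra $A$ is \emph{coherent} if for all $R$, all
  $\sigma\in\Sigma_\Gamma$ and all $f_j\in A^\Gamma$ we have
  \[
    R(f_1,\dots,f_n)\le R_A(\sigma_A(f_1),\dots,\sigma_A(f_n)).
  \]
\end{definition}

\noindent Products of algebras are formed componentwise, and a
\emph{subalgebra} is a subspace closed under the operations.

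\begin{definition}\label{D:terms}
  \begin{enumerate}
  \item The set $\Term(\Gamma)$ of \emph{terms} is generated from $|\Gamma|$
    by forming $\sigma(g)$ for $\sigma\in\Sigma_\Delta$ and arbitrary maps
    $g\colon|\Delta|\to\Term(\Gamma)$. A symbol $\sigma\in\Sigma_\Gamma$ also
    stands for the term obtained by applying it to the variables of $\Gamma$.
  \item Each $f\in A^\Gamma$ extends to a partial map
    $f^\#\colon\Term(\Gamma)\to A$. It is defined at $\sigma(g)$ iff
    $f^\#\cdot g$ is total and lies in $A^\Delta$, and its value is then
    $\sigma_A(f^\#\cdot g)$. In particular, $f^\#(\sigma)=\sigma_A(f)$ for
    $\sigma\in\Sigma_\Gamma$.
  \item A \emph{formula} $\Gamma\vdash a\le R(\vec t\,)$ consists of a
    context and an atom over $\Term(\Gamma)$. It \emph{holds at}
    $f\in A^\Gamma$ if $f^\#$ is defined at all terms of $\vec t$ and
    $a\le R_A(f^\#\vec t\,)$. The algebra $A$ \emph{satisfies} the formula if
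    it holds at all $f\in A^\Gamma$, and \emph{weakly satisfies} it if it
    holds at all those $f$ at which its terms are defined. We write
    $\Gamma\vdash s=t$ for the set of formulas obtained by substituting $s,t$
    for $x,y$ in $\Eq$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{L:hom}
  Let $h\colon A\to B$ be a homomorphism and $f\in A^\Gamma$. If $f^\#(t)$ is
  defined, then $(h\cdot f)^\#(t)$ is defined and equals $h(f^\#(t))$. Hence
  a formula that holds at $f$ holds at $h\cdot f$.
\end{lemma}
\begin{proof}
  We use induction on $t$, the case of variables being clear. If $f^\#$ is
  defined at $\sigma(g)$, then $(h\cdot f)^\#\cdot g=h\cdot f^\#\cdot g$ by
  induction. This is a valuation since $h$ is a morphism, and $\sigma_B$
  takes it to $h(\sigma_A(f^\#\cdot g))$.
\end{proof}

\begin{definition}\label{D:variety}
  A set $\E$ of formulas is \emph{guarded} if the following holds. Whenever
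  $\sigma(g)$ is a subterm of a member of $\E$ with context $\Gamma$, and
  $a\ll R(\vec z)$ is an atom of the arity of $\sigma$, then
  \begin{enumerate}[label=(G\arabic*)]
  \item\label{G1} $a\ll R(g\vec z)$ is an atom of $\Gamma$, or
  \item\label{G2} $\E$ contains a formula $\Gamma\vdash b\le R(g\vec z)$ with
    $a\ll b$.
  \end{enumerate}
  A \emph{variety} is the category $\Alg(\Sigma,\E)$ of all $\Sigma$-algebras
  satisfying a guarded set $\E$, with all homomorphisms between them.
\end{definition}

\begin{definition}\label{D:equi}
  A variety $\V$ is \emph{equicontinuous} if for every
  $\sigma\in\Sigma_\Gamma$, every sharpening $\Delta$ of $\Gamma$ and every
  entourage $W$ there is an entourage $V$ with the following property: for
  all $A\in\V$ and all $V$-close $f,g\in A^\Delta$, the points $\sigma_A(f)$
  and $\sigma_A(g)$ are weakly $W$-close.
\end{definition}

\begin{remark}\label{R:syntax}
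  \begin{enumerate}
  \item The property of $V$ above is expressed by the formulas with context
    $\Delta_V$ obtained by substituting $\sigma(\iota_1),\sigma(\iota_2)$ for
    $x,y$ in the atoms of $W$. They are guarded by~\ref{G1}. So a variety is
    equicontinuous iff it has a presentation that includes such formulas for
    all $\sigma,\Delta,W$. In $\Met$ they read
    \[
      \Delta(\vec x),\ \Delta(\vec y),\ d(x_1,y_1)<\delta,\dots,
      d(x_n,y_n)<\delta\ \vdash\ d(\sigma(\vec x),\sigma(\vec y))\le\varepsilon .
    \]
  \item Coherence is also expressed by guarded formulas. For
    $\sigma\in\Sigma_\Gamma$ and $a\in L_R$, take as context $n$ copies of
    $\Gamma$ with the atoms $a\ll R(\iota_1z,\dots,\iota_nz)$ for
    $z\in|\Gamma|$, and as conclusion
    $a\le R(\sigma(\iota_1),\dots,\sigma(\iota_n))$. Coherent algebras
    satisfy these formulas. For the converse, take the join over all
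    $a\ll R(f_1,\dots,f_n)$.
  \item\label{R:syntax:coh} Every variety of coherent algebras is
    equicontinuous, with $V=W$. To see this for an atom $a\ll R(\vec z)$ of
    $W$, apply coherence with $f_j=f$ if $z_j=x$ and $f_j=g$ if $z_j=y$.
  \end{enumerate}
\end{remark}

\begin{example}\label{E:pos}
  Over $\Pos$, satisfaction and strict satisfaction agree, so $A^\Gamma$ is
  the set of monotone maps from the finite poset $\gen\Gamma$ to $A$. Every
  set of formulas can be made guarded without changing its models: the
  formulas in~\ref{G2} with $b=a$ follow from the definedness of $\sigma(g)$.
  Every variety is equicontinuous, because $\Eq$ is itself an entourage.
  Coherence means that the operations are monotone. So we recover the
  varieties of~\cite{AFMS}.
\end{example}

\begin{example}\label{E:needed}
  Let $\K=\Met$.
  \begin{enumerate}
  \item If all arities are discrete, then the operations are total and every
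    set of formulas is guarded. The coherent algebras are then the
    quantitative algebras of~\cite{MPP}.
  \item One total unary operation with the axioms
    $d(x,y)<r\vdash d(\sigma x,\sigma y)\le\sqrt r$ for $r>0$ gives an
    equicontinuous variety whose algebras need not be coherent. With no
    axioms, it gives a variety that is not equicontinuous.
  \item\label{E:needed:mid} \emph{Local midpoints.} Take an operation $m$ of
    arity $d(x,y)<1$, the formulas expressing coherence, and for all $r>0$
    and $z\in\{x,y\}$ the formula
    \[
      d(x,y)<1,\ d(x,y)<r\ \vdash\ d(z,m(x,y))\le r/2 .
    \]
    This is a variety. It contains the real line with the arithmetic mean.
  \item Guards cannot be omitted. Take constants $c,c'$ and a symbol $\sigma$
    of arity $d(x,y)<1$. The unguarded equation
    $\emptyset\vdash\sigma(c,c')=\sigma(c,c')$ is satisfied iff $d(c,c')<1$.
    Every value below $1$ occurs in some model, so there is no initial model.
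  \end{enumerate}
\end{example}

\begin{lemma}\label{L:weak}
  An algebra that weakly satisfies all members of a guarded set $\E$
  satisfies them.
\end{lemma}
\begin{proof}
  Fix $f\in A^\Gamma$. We show by induction that $f^\#$ is defined at every
  subterm $\sigma(g)$ of a member of $\E$ with context $\Gamma$. By induction
  $f^\#\cdot g$ is total. Let $a\ll R(\vec z)$ be an atom of the arity of
  $\sigma$. In case~\ref{G1}, $f^\#\cdot g$ strictly satisfies it because $f$
  is a valuation. In case~\ref{G2}, the terms of
  $\Gamma\vdash b\le R(g\vec z)$ are defined at $f$, whence
  $a\ll b\le R_A(f^\#g\vec z)$. So $f^\#\cdot g$ is a valuation.
\end{proof}

\begin{proposition}\label{P:closed}
  Varieties are closed under products and subalgebras.
\end{proposition}
\begin{proof}
  In both cases we have homomorphisms $h_i\colon A\to A_i$ into algebras of
  the variety with $R_A(\vec p)=\bigwedge_iR_{A_i}(h_i\vec p)$. Let
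  $\Gamma\vdash a\le R(\vec t\,)$ be an axiom whose terms are defined at
  $f\in A^\Gamma$. It holds at each $h_i\cdot f$, so Lemma~\ref{L:hom} gives
  $a\le R_{A_i}(h_if^\#\vec t\,)$ for all $i$. Hence it holds at $f$. Now
  apply Lemma~\ref{L:weak}.
\end{proof}

\begin{theorem}\label{T:monadic}
  The forgetful functor $U\colon\V\to\K$ of a variety has a left adjoint, and
  $\V$ is concretely isomorphic to the Eilenberg-Moore category of the
  induced monad.
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item By Proposition~\ref{P:closed}, $\V$ has products and equalizers, and
    $U$ preserves them. A morphism $X\to UA$ factorizes through the
    subalgebra generated by its image, which lies in $\V$ and has cardinality
    at most $\operatorname{card}X+\operatorname{card}\Sigma+\aleph_0$. Up to
    isomorphism there is only a set of such algebras. The adjoint functor
    theorem~\cite[Thm.~V.6.2]{ML} yields a left adjoint.
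  \item By Beck's theorem~\cite[Thm.~VI.7.1]{ML} it remains to show that $U$
    creates coequalizers of $U$-split pairs. Let $f,g\colon A\to B$ lie in
    $\V$, and let $c\colon B\to C$, $i\colon C\to B$ and $j\colon B\to A$ be
    morphisms of $\K$ with
    \[
      c\cdot f=c\cdot g,\qquad c\cdot i=\id,\qquad f\cdot j=\id,\qquad
      g\cdot j=i\cdot c .
    \]
    The only operations on $C$ that can make $c$ a homomorphism are
    $\sigma_C(k)=c(\sigma_B(i\cdot k))$. They do so, since for
    $k\in B^\Gamma$ we have
    \[
      c(\sigma_B(k))=c\cdot f(\sigma_A(j\cdot k))
      =c\cdot g(\sigma_A(j\cdot k))
      =c(\sigma_B(i\cdot c\cdot k))=\sigma_C(c\cdot k).
    \]
    Every valuation $k$ in $C$ equals $c\cdot(i\cdot k)$, so $C\in\V$ by
    Lemma~\ref{L:hom}. Finally, let $e\colon B\to D$ be a homomorphism with
    $e\cdot f=e\cdot g$. Its unique factorization through $c$ in $\K$ is
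    $e'=e\cdot i$. This is a homomorphism because
    $e'(\sigma_C(k))=e(\sigma_B(i\cdot k))=\sigma_D(e'\cdot k)$.\qedhere
  \end{enumerate}
\end{proof}

\begin{remark}\label{R:gen}
  We denote the induced \emph{free-algebra monad} by
  $\T_\V=(T_\V,\eta,\mu)$. No proper subalgebra of $T_\V X$ contains
  $\eta_X[X]$: such a subalgebra lies in $\V$, so by freeness its inclusion
  has a right inverse.
\end{remark}

\begin{theorem}\label{T:equi}
  For a variety $\V$ the following are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $\V$ is equicontinuous;
  \item $\V$ has directed colimits, and $U\colon\V\to\K$ preserves them;
  \item $\T_\V$ is finitary.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i)$\Rightarrow$(ii). Let $c_{ij}\colon A_i\to A_j$ be a directed diagram
  in $\V$ with colimit $c_i\colon A_i\to A$ in $\K$. Given
  $\sigma\in\Sigma_\Gamma$ and $f\in A^\Gamma$, use Lemma~\ref{L:colim} to
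  write $f=c_i\cdot g$ with $g\in A_i^\Gamma$, and put
  \[
    \sigma_A(f)=c_i(\sigma_{A_i}(g)).
  \]
  We show that this is independent of the choice. Replacing $g$ by
  $c_{ij}\cdot g$ does not change the value, so it suffices to compare two
  choices $g,g'$ with the same index $i$. (They need not be merged by any
  $c_{ij}$.) Choose a sharpening $\Delta$ of $\Gamma$ with $f\in A^\Delta$.
  For an entourage $W$, let $V$ be as in Definition~\ref{D:equi}. The map
  $c_i\cdot[g,g']=[f,f]$ is a valuation of $\Delta_V$. By
  Lemma~\ref{L:colim}, so is $c_{ij}\cdot[g,g']$ for some $j\ge i$. Hence
  $\sigma_{A_j}(c_{ij}\cdot g)$ and $\sigma_{A_j}(c_{ij}\cdot g')$ are weakly
  $W$-close. So are their images under $c_j$, which are
  $c_i(\sigma_{A_i}(g))$ and $c_i(\sigma_{A_i}(g'))$. Since $W$ was
  arbitrary, these are equal by Remark~\ref{R:sharp}\ref{R:sharp:2}.

  The $c_i$ are now homomorphisms. Every valuation in $A$ comes from some
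  $A_i$, so $A\in\V$ by Lemma~\ref{L:hom}. If $h\colon A\to B$ is a morphism
  into an algebra such that all $h\cdot c_i$ are homomorphisms, then
  $h(\sigma_A(c_i\cdot g))=h\cdot c_i(\sigma_{A_i}(g))
  =\sigma_B(h\cdot c_i\cdot g)$, so $h$ is a homomorphism. Thus $A$ is the
  colimit in $\V$.

  (ii)$\Rightarrow$(iii). The functor $T_\V$ is the composite of $U$ and its
  left adjoint.

  (iii)$\Rightarrow$(i). Write $T=T_\V$, and let $\sigma$, $\Delta$ and $W$
  be given. By Remark~\ref{R:sharp}\ref{R:sharp:1}, $u_\Delta$ is a valuation
  of the arity of $\sigma$. So we can form
  \[
    t=\sigma_{T\gen\Delta}(\eta\cdot u_\Delta)\in T\gen\Delta .
  \]
  Choose $V$ for $t$ and $W$ by Corollary~\ref{C:auto}. Let $A\in\V$ and let
  $f_1,f_2\in A^\Delta$ be $V$-close. Then $k=[f_1,f_2]$ is a valuation of
  $\Delta_V$. Let $h\colon T\gen{\Delta_V}\to A$ be the homomorphism with
  $h\cdot\eta=\bar k$. For $j=1,2$ the homomorphism $h\cdot T\gen{\iota_j}$
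  takes the valuation $\eta\cdot u_\Delta$ to $f_j$, and therefore takes $t$
  to $\sigma_A(f_j)$. Hence $\sigma_A(f_1)$ and $\sigma_A(f_2)$ are images
  under $h$ of $W$-close points, so they are $W$-close.
\end{proof}

\section{Finitary Monads}\label{S:monads}

We now construct a variety from a monad $\T=(T,\eta,\mu)$ on $\K$, and prove
that it presents $\T$ whenever $\T$ is finitary. We then treat enriched
monads and total operations, and show that continuity of the lattices is
necessary.

\begin{remark}\label{R:kleisli}
  For $f\colon X\to TY$ put $f^*=\mu_Y\cdot Tf$. The monad is determined by
  the objects $TX$, the unit and the operator $(-)^*$, and we have
  \[
    f^*\cdot\eta_X=f,\qquad g^*\cdot f^*=(g^*\cdot f)^*,\qquad
    Th=(\eta\cdot h)^* .
  \]
  In order to have only a set of contexts, we rename variables so that each
  $|\Gamma|$ has the form $\{0,\dots,n-1\}$.
\end{remark}

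\begin{definition}\label{D:assoc}
  The variety $\V_\T$ has one symbol of arity $\Gamma$ for every element of
  $T\gen\Gamma$. Its axioms are, for every context $\Gamma$:
  \begin{enumerate}[label=(A\arabic*)]
  \item\label{A1} $\Gamma\vdash b\le R(\sigma_1,\dots,\sigma_n)$ for
    $R\in\Pi$, $\sigma_j\in T\gen\Gamma$ and
    $b=R_{T\gen\Gamma}(\sigma_1,\dots,\sigma_n)$;
  \item\label{A2} $\Gamma\vdash\bar k^*(\sigma)=\sigma(k)$ for
    $\sigma\in T\gen\Delta$ and every valuation $k$ of $\Delta$ in
    $T\gen\Gamma$;
  \item\label{A3} $\Gamma\vdash\eta(u_\Gamma(z))=z$ for $z\in|\Gamma|$.
  \end{enumerate}
  Here elements of $T\gen\Gamma$ are read as symbols of arity $\Gamma$, and
  hence as terms.
\end{definition}

\noindent This set is guarded. Symbols used as terms are covered by~\ref{G1}.
For $\sigma(k)$ in~\ref{A2} and an atom $a\ll R(\vec z)$ of $\Delta$ we have
$a\ll R_{T\gen\Gamma}(k\vec z)$, since $k$ is a valuation. So~\ref{A1}
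provides the formula required by~\ref{G2}.

\begin{example}\label{E:TX}
  Every space $TX$ is an algebra with the operations
  \[
    \sigma_{TX}(f)=\bar f^*(\sigma)\qquad
    (\sigma\in T\gen\Gamma,\ f\in(TX)^\Gamma).
  \]
  For each $h\colon X\to TY$ the morphism $h^*$ is a homomorphism, since
  $h^*(\bar f^*(\sigma))=(h^*\cdot\bar f)^*(\sigma)=\sigma_{TY}(h^*\cdot f)$.
  In particular, $T$ takes morphisms to homomorphisms. Moreover,
  \begin{equation}\label{eq:Te}
    T\bar e(\sigma)=\sigma_{TX}(\eta_X\cdot e)\qquad\text{for all }e\in X^\Gamma .
  \end{equation}
  The algebra $TX$ lies in $\V_\T$. Indeed, for $f\in(TX)^\Gamma$ the map
  $f^\#$ agrees with $\bar f^*$ on symbols of arity $\Gamma$. So~\ref{A1}
  holds because $\bar f^*$ is a morphism, and~\ref{A3} because
  $\bar f^*\cdot\eta\cdot u_\Gamma=f$. As $\bar f^*$ is a homomorphism, we
  also get~\ref{A2}:
  \[
    f^\#(\bar k^*(\sigma))=\bar f^*(\sigma_{T\gen\Gamma}(k))
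    =\sigma_{TX}(\bar f^*\cdot k)=f^\#(\sigma(k)).
  \]
\end{example}

\noindent The axioms~\ref{A2} mention only valuations $k$, as they must in
order to be guarded. The second part of the next lemma shows that they
nevertheless control the action of $T$ on all context maps.

\begin{lemma}\label{L:dagger}
  For $A\in\V_\T$ and $f\in A^\Theta$ define
  $f^\dagger\colon T\gen\Theta\to A$ by $f^\dagger(\sigma)=\sigma_A(f)$.
  \begin{enumerate}
  \item\label{L:dagger:1} The map $f^\dagger$ is a homomorphism, and
    $f^\dagger\cdot\eta\cdot u_\Theta=f$.
  \item\label{L:dagger:2} For every context map $m\colon\Gamma\to\Theta$ we
    have $f^\dagger\cdot T\gen m=(f\cdot m)^\dagger$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item We have $f^\dagger(\sigma)=f^\#(\sigma)$. So $f^\dagger$ is a
    morphism by~\ref{A1}, and the equation is~\ref{A3}. For
    $\sigma\in T\gen\Delta$ and a valuation $k$ of $\Delta$ in
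    $T\gen\Theta$, axiom~\ref{A2} gives
    \[
      f^\dagger(\sigma_{T\gen\Theta}(k))=f^\#(\bar k^*(\sigma))
      =f^\#(\sigma(k))=\sigma_A(f^\dagger\cdot k).
    \]
  \item Suppose first that $e=u_\Theta\cdot m$ is a valuation of $\Gamma$.
    Since $\bar e=\gen m$, we obtain for $\sigma\in T\gen\Gamma$
    \begin{align*}
      f^\dagger(T\gen m(\sigma))
      &=f^\dagger(\sigma_{T\gen\Theta}(\eta\cdot u_\Theta\cdot m))
      &&\text{by~\eqref{eq:Te}}\\
      &=\sigma_A(f\cdot m)&&\text{by item~\ref{L:dagger:1}},
    \end{align*}
    as required. In general, choose a sharpening $\Theta'$ of $\Theta$ of
    which $f$ is a valuation. Write $g$ for $f$ regarded as an element of
    $A^{\Theta'}$, and $n\colon\Theta\to\Theta'$ for the context map carried
    by the identity. Then $u_{\Theta'}\cdot n$ is a valuation of $\Theta$ by
    Remark~\ref{R:sharp}\ref{R:sharp:1}, and hence
    $u_{\Theta'}\cdot n\cdot m$ is a valuation of $\Gamma$. The special case
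    thus applies to both $n$ and $n\cdot m$, and yields
    \[
      f^\dagger\cdot T\gen m=g^\dagger\cdot T\gen n\cdot T\gen m
      =(g\cdot n\cdot m)^\dagger=(f\cdot m)^\dagger .\qedhere
    \]
  \end{enumerate}
\end{proof}

\begin{theorem}\label{T:main}
  If $\T$ is a finitary monad on $\K$, then $\V_\T$ is an equicontinuous
  variety whose free-algebra monad is $\T$.
\end{theorem}
\begin{proof}
  We show that $\eta_X\colon X\to TX$ makes $TX$ a free algebra of $\V_\T$.
  Let $A\in\V_\T$ and let $h\colon X\to A$ be a morphism. Express $X$ as the
  colimit $\bar e_i\colon\gen{\Gamma_i}\to X$ of
  Lemma~\ref{L:two}\ref{L:two:1}. Then the morphisms $T\bar e_i$ form a
  colimit cocone, too.
  \begin{enumerate}
  \item\label{T:main:1} \emph{Extension.} Each $h\cdot e_i$ is a valuation of
    $\Gamma_i$. By Lemma~\ref{L:dagger}\ref{L:dagger:2} the maps
    $(h\cdot e_i)^\dagger$ form a cocone. So there is a morphism
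    $h'\colon TX\to A$ with
    \[
      h'\cdot T\bar e_i=(h\cdot e_i)^\dagger\qquad\text{for all }i.
    \]
    We have
    $h'\cdot\eta_X\cdot e_i=h'\cdot T\bar e_i\cdot\eta\cdot u_{\Gamma_i}
    =h\cdot e_i$ by Lemma~\ref{L:dagger}\ref{L:dagger:1}. The $e_i$ are
    jointly surjective, so $h'\cdot\eta_X=h$.
  \item\label{T:main:2} \emph{Preservation of operations.} Let $\sigma$ have
    arity $\Delta$. By Lemma~\ref{L:colim}, every valuation of $\Delta$ in
    $TX$ has the form $T\bar e_i\cdot k$ for a valuation $k$ in some
    $T\gen{\Gamma_i}$. Both $T\bar e_i$ and $h'\cdot T\bar e_i$ are
    homomorphisms, whence
    \[
      h'(\sigma_{TX}(T\bar e_i\cdot k))
      =h'\cdot T\bar e_i(\sigma_{T\gen{\Gamma_i}}(k))
      =\sigma_A(h'\cdot T\bar e_i\cdot k).
    \]
  \item\label{T:main:3} \emph{Uniqueness.} Every element of $TX$ has the form
    $T\bar e_i(\sigma)$, which is $\sigma_{TX}(\eta_X\cdot e_i)$
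    by~\eqref{eq:Te}. A homomorphism extending $h$ must send it to
    $\sigma_A(h\cdot e_i)$.
  \item\label{T:main:4} Thus $\T$ and the free-algebra monad have the same
    objects and unit. They have the same operator $(-)^*$, because $h^*$ is a
    homomorphism extending $h$ (Example~\ref{E:TX}). So the two monads
    coincide. Equicontinuity now follows from Theorem~\ref{T:equi}.\qedhere
  \end{enumerate}
\end{proof}

\begin{corollary}\label{C:ordinary}
  The assignment $\V\mapsto\T_\V$ is a bijection between equicontinuous
  varieties, up to concrete isomorphism, and finitary monads on $\K$, up to
  isomorphism.
\end{corollary}

\noindent Indeed, it is well defined by Theorem~\ref{T:equi}, injective by
Theorem~\ref{T:monadic}, and surjective by Theorem~\ref{T:main}.

\begin{proposition}\label{P:coherent}
  A variety of coherent algebras has an enriched free-algebra monad. For an
  enriched finitary monad $\T$, all algebras of $\V_\T$ are coherent.
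\end{proposition}
\begin{proof}
  \begin{enumerate}
  \item Let $\V$ consist of coherent algebras, and write $T=T_\V$. Given
    morphisms $g_1,\dots,g_n\colon X\to Y$, put $a=R(g_1,\dots,g_n)$ and
    \[
      S=\{t\in TX\mid a\le R_{TY}(Tg_1(t),\dots,Tg_n(t))\}.
    \]
    Then $S$ contains $\eta_X[X]$, since $\eta$ is natural and $\eta_Y$ is a
    morphism. If $k\in(TX)^\Gamma$ has values in $S$, then
    $a\le R(Tg_1\cdot k,\dots,Tg_n\cdot k)$. Since $TY$ is coherent and the
    $Tg_j$ are homomorphisms, it follows that $\sigma_{TX}(k)\in S$ for all
    $\sigma\in\Sigma_\Gamma$. So $S=TX$ by Remark~\ref{R:gen}, i.e.\
    $a\le R(Tg_1,\dots,Tg_n)$.
  \item\label{P:coherent:2} Let $A\in\V_\T$, and let $h\colon TA\to A$ be the
    homomorphism with $h\cdot\eta_A=\id$. For $\sigma\in T\gen\Gamma$ and
    $f_j\in A^\Gamma$ we have $\sigma_A(f_j)=h(T\bar f_j(\sigma))$
    by~\eqref{eq:Te}. Since $u_\Gamma$ is surjective, $T$ is enriched and $h$
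    is a morphism, we get
    \begin{align*}
      R(f_1,\dots,f_n)=R(\bar f_1,\dots,\bar f_n)
      &\le R(T\bar f_1,\dots,T\bar f_n)\\
      &\le R_A(\sigma_A(f_1),\dots,\sigma_A(f_n)).\qedhere
    \end{align*}
  \end{enumerate}
\end{proof}

\begin{corollary}\label{C:enriched}
  The enriched finitary monads on $\K$ are precisely the free-algebra monads
  of varieties of coherent algebras.
\end{corollary}

\noindent Indeed, such varieties are equicontinuous by
Remark~\ref{R:syntax}\ref{R:syntax:coh}. In view of Example~\ref{E:pos}, the
case $\K=\Pos$ of Corollaries~\ref{C:ordinary} and~\ref{C:enriched} is the
correspondence proved in~\cite[Sec.~4]{AFMS}. The case $\K=\Met$ is the
characterization that was missing in~\cite{Ros}.

\begin{proposition}\label{P:discrete}
  A finitary monad $\T$ on $\K$ preserves surjective morphisms iff it is the
  free-algebra monad of a variety with discrete arities. If $\T$ is enriched,
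  that variety can be chosen to consist of coherent algebras.
\end{proposition}
\begin{proof}
  \begin{enumerate}
  \item If the arities are discrete, then the image of a homomorphism is a
    subalgebra. For surjective $e\colon X\to Y$ the image of $Te$ contains
    $\eta_Y[Y]$, so it is all of $TY$ by Remark~\ref{R:gen}.
  \item Let $T$ preserve surjections, and write $\V_\T=\Alg(\Sigma,\E)$. For
    a context $\Gamma$, let $\Gamma^0$ be the discrete context on $|\Gamma|$
    and $m\colon\Gamma^0\to\Gamma$ the identity map. Then $T\gen m$ is
    surjective. For each $\sigma\in\Sigma_\Gamma$ choose a preimage
    $\sigma^0\in\Sigma_{\Gamma^0}$; if $\Gamma$ is discrete, then
    $\sigma^0=\sigma$. By Lemma~\ref{L:dagger}\ref{L:dagger:2}, every
    $A\in\V_\T$ fulfils
    \begin{equation}\label{eq:restr}
      \sigma_A(f)=\sigma^0_A(f)\qquad\text{for all }f\in A^\Gamma .
    \end{equation}
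    Let $\Sigma^0\subseteq\Sigma$ consist of the symbols of discrete arity,
    and obtain $\E^0$ from $\E$ by replacing every $\sigma$ by $\sigma^0$.
    The category of $\Sigma$-algebras with property~\eqref{eq:restr} is
    concretely isomorphic to that of all $\Sigma^0$-algebras. In such an
    algebra, the replacement does not change the value of any defined term.
    So if it satisfies $\E$, then it satisfies $\E^0$. If it satisfies
    $\E^0$, then it weakly satisfies $\E$, and thus satisfies $\E$ by
    Lemma~\ref{L:weak}. Therefore $\V_\T\cong\Alg(\Sigma^0,\E^0)$. The last
    claim follows from Proposition~\ref{P:coherent}.\qedhere
  \end{enumerate}
\end{proof}

\begin{example}\label{E:mid}
  \begin{enumerate}
  \item The enriched finitary monads on $\Met$ that preserve surjections are
    thus precisely the monads of classes of finitary quantitative algebras
    axiomatized by implications
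    \[
      d(x_1,y_1)<r_1,\ \dots,\ d(x_n,y_n)<r_n\ \vdash\ d(s,t)\le\varepsilon ,
    \]
    where the $x_i,y_i$ are variables and $s,t$ are terms.
  \item The monad of local midpoints
    (Example~\ref{E:needed}\ref{E:needed:mid}) is enriched and finitary, but
    has no presentation with discrete arities. Indeed, all its algebras
    fulfil $m(p,p)=p$, so $2_\infty$ is the free algebra on itself. The free
    algebra on $2_{1/2}$ is infinite, since it has a homomorphism to the real
    line whose image contains all dyadic rationals in $[0,\frac12]$. So the
    surjection $2_\infty\to2_{1/2}$ is not preserved.
  \end{enumerate}
\end{example}

Finally, let $L$ be an \emph{arbitrary} complete lattice. Let $\K_L$ be the
category of structures with two unary $L$-valued relations $P,Q$ and a
$\two$-valued relation $\approx$ interpreted as equality, and put
$\Eq=\{x\approx y\}$. The definitions of Section~\ref{S:var} make sense over
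$\K_L$, and every variety is equicontinuous, as in Example~\ref{E:pos}.

\begin{proposition}\label{P:sharp}
  The varieties over $\K_L$ are, up to concrete isomorphism, precisely the
  Eilenberg-Moore categories of finitary monads iff $L$ is continuous.
\end{proposition}
\begin{proof}
  If $L$ is continuous, then $\K_L$ is given by a continuous Horn theory, and
  Theorems~\ref{T:monadic}, \ref{T:equi} and~\ref{T:main} apply. For the
  converse we may assume $\bot\ne\top$ in $L$. Directed colimits in $\K_L$
  are formed on the underlying sets, with $P$ and $Q$ given by joins. Denote
  by $[p,q]$ the one-point structure with $P=p$ and $Q=q$.
  \begin{enumerate}
  \item We first prove~\eqref{eq:open}. Consider the variety with no
    operations and the axiom $a\ll P(x)\vdash\top\le Q(x)$. Suppose that $D$
    is directed, $a\ll\bigvee D$, and $a\ll b$ holds for no $b\in D$. Then
    the monad of this variety fixes the diagram of all $[b,\bot]$ with
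    $b\in D$, but takes its colimit $[\bigvee D,\bot]$ to
    $[\bigvee D,\top]$. So it is not finitary, a contradiction.
  \item The monad that replaces $Q$ by $P\vee Q$ is finitary, and its
    algebras are the structures with $P\le Q$. Let $\Alg(\Sigma,\E)$ be a
    concretely isomorphic variety. Each $[p,q]$ is a $\Sigma$-algebra in a
    unique way, and so it satisfies $\E$ iff $p\le q$.

    Fix $p\in L$ and put $q=\bigvee\{a\mid a\ll p\}\le p$. We show that
    $[p,q]$ weakly satisfies $\E$. Formulas with a conclusion about $\approx$
    need no argument. Let $\Gamma\vdash c\le R(t)$ lie in $\E$, where
    $R\in\{P,Q\}$, and let $\Gamma$ have a valuation in $[p,q]$, hence also
    in $[p,p]$. If $D$ is directed and $p\le\bigvee D$, then
    by~\eqref{eq:open} $\Gamma$ has a valuation in $[b,b]$ for some $b\in D$.
    That algebra satisfies $\E$, so $c\le b$. This proves $c\ll p$, whence
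    $c\le q\le p$, as required.

    The proof of Lemma~\ref{L:weak} does not use continuity, so $[p,q]$
    satisfies $\E$. Therefore $p\le q$, i.e.\ $L$ is continuous.\qedhere
  \end{enumerate}
\end{proof}

\section{Complete Metric Spaces}\label{S:complete}

The category $\CMet$ of complete metric spaces is not covered by the above
results, since its directed colimit cocones need not be jointly surjective.
It is reflective in $\Met$ via the completion $X\subseteq\widehat X$, so its
colimits are the completions of those in $\Met$. We show that the same
varieties describe its finitary monads. In this section $\K=\Met$, and
$\V^{\mathsf c}$ denotes the full subcategory of complete algebras in a
variety $\V$.

\begin{remark}\label{R:dense}
  The set $X^\Gamma$ is open in the finite power $X^{|\Gamma|}$. Hence, for a
  dense subspace $Y\subseteq X$, the set $Y^\Gamma$ is dense in $X^\Gamma$.
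  In an equicontinuous variety every operation $\sigma_A$ is continuous: its
  domain $A^\Gamma$ is covered by the open sets $A^\Delta$, for sharpenings
  $\Delta$, and it is uniformly continuous on each of them.
\end{remark}

\begin{lemma}\label{L:completion}
  Let $\V$ be equicontinuous. For every $A\in\V$ the operations extend to
  $\widehat A$ so that $A\subseteq\widehat A$ is a reflection of $A$ in
  $\V^{\mathsf c}$.
\end{lemma}
\begin{proof}
  Let $\sigma\in\Sigma_\Gamma$. For each sharpening $\Delta$, the uniformly
  continuous restriction of $\sigma_A$ to $A^\Delta$ extends to a continuous
  map $\widehat A^\Delta\to\widehat A$. Two such extensions agree on the
  intersection of their open domains, by density. Together they form a
  continuous map $\sigma_{\widehat A}\colon\widehat A^\Gamma\to\widehat A$.

  By induction on terms $t$, the map $f\mapsto f^\#(t)$ is continuous on the
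  set of valuations in $\widehat A$ at which it is defined. An axiom
  $\Theta\vdash d(s,t)\le\varepsilon$ of $\V$ holds at all points of the
  dense set $A^\Theta\subseteq\widehat A^\Theta$. So it holds wherever $s$
  and $t$ are defined, and $\widehat A\in\V$ by Lemma~\ref{L:weak}.

  A homomorphism from $A$ to $B\in\V^{\mathsf c}$ has a unique nonexpanding
  extension to $\widehat A$. This extension preserves the operations by
  Remark~\ref{R:dense}.
\end{proof}

\begin{theorem}\label{T:complete}
  For every equicontinuous variety $\V$, the category $\V^{\mathsf c}$ is
  monadic over $\CMet$. The monads so obtained are precisely the finitary
  monads on $\CMet$. Those obtained from varieties of coherent algebras are
  precisely the enriched finitary monads.
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item By Lemma~\ref{L:completion}, the forgetful functor
    $\V^{\mathsf c}\to\CMet$ has the left adjoint $X\mapsto\widehat{T_\V X}$.
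    It is monadic by the second step of the proof of
    Theorem~\ref{T:monadic}. A directed colimit in $\V^{\mathsf c}$ is the
    completion of the colimit in $\V$, which by Theorem~\ref{T:equi} is
    formed in $\Met$. So the forgetful functor preserves it, and the monad is
    finitary. If the algebras are coherent, then $T_\V$ is enriched. So is
    its completion, because extending maps to completions does not change
    their distance.

  \item Conversely, let $\T$ be a finitary monad on $\CMet$. The spaces
    $\gen\Gamma$ are finite, hence complete. So Definition~\ref{D:assoc}
    still yields a variety $\V_\T$ over $\Met$. Example~\ref{E:TX} for
    complete $X$, and Lemma~\ref{L:dagger} for all $A\in\V_\T$, hold with
    unchanged proofs. The colimits in Lemma~\ref{L:two}, for complete $X$,
    are also colimits in $\CMet$. Hence $T$ takes each of them to the
    completion of the colimit in $\Met$ of the image diagram. Since a space
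    embeds into its completion, Corollary~\ref{C:auto} remains valid for $T$.

  \item The variety $\V_\T$ is equicontinuous. Given $\sigma\in T\gen\Gamma$
    and $W$, choose $V$ by Corollary~\ref{C:auto}. Let $A\in\V_\T$ and let
    $f_1,f_2\in A^\Gamma$ be $V$-close. By
    Lemma~\ref{L:dagger}\ref{L:dagger:2}, the morphism
    $[f_1,f_2]^\dagger\colon T\gen{\Gamma_V}\to A$ takes
    $T\gen{\iota_j}(\sigma)$ to $\sigma_A(f_j)$ for $j=1,2$. So these two
    points are $W$-close. This $V$ works for all sharpenings of $\Gamma$.

  \item For complete $X$, the algebra $TX$ is free in $\V_\T^{\mathsf c}$.
    Let $h\colon X\to A$ be a morphism into a complete algebra of $\V_\T$.
    Step~\ref{T:main:1} of the proof of Theorem~\ref{T:main}, with the
    colimit taken in $\CMet$, yields $h'\colon TX\to A$ with
    $h'\cdot\eta_X=h$. Let $Y\subseteq TX$ be the union of the images of the
    $T\bar e_i$. It is dense, and it is the colimit of the $T\gen{\Gamma_i}$
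    in $\Met$. So step~\ref{T:main:2} shows that $h'$ preserves the
    operations at all valuations in $Y$, and by Remark~\ref{R:dense} it is a
    homomorphism. By step~\ref{T:main:3}, every homomorphism extending $h$
    agrees with $h'$ on $Y$, hence everywhere. As in step~\ref{T:main:4}, the
    monad of $\V_\T^{\mathsf c}$ is therefore $\T$.

  \item If $\T$ is enriched, then step~\ref{P:coherent:2} of the proof of
    Proposition~\ref{P:coherent} shows that the complete algebras of $\V_\T$
    are coherent. So are all its algebras, being subalgebras of their
    completions.\qedhere
  \end{enumerate}
\end{proof}

\begin{corollary}
  Every (enriched) finitary monad on $\CMet$ is given by
  $X\mapsto\widehat{SX}$ for some (enriched) finitary monad $S$ on $\Met$.
\end{corollary}

\noindent Indeed, take for $S$ the free-algebra monad of $\V_\T$ on $\Met$.

\section{Conclusion and Future Work}

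The description of finitary monads on posets by operations and axioms in
finite contexts does not need local finite presentability. It holds for Horn
theories with values in continuous lattices, provided that contexts are read
as open conditions and axioms are guarded. In this setting
\begin{enumerate}
\item finitary monads correspond to equicontinuous varieties, and
\item enriched finitary monads correspond to varieties of coherent algebras.
\end{enumerate}
This settles the case of metric spaces and, after completion, that of
complete metric spaces.

Rosick\'y~\cite{Ros} also asks which monads on $\Met$ preserve sifted
colimits. Such monads are finitary, so Theorem~\ref{T:main} presents them,
but we have not determined which presentations occur. Another natural step is
to allow operations in the base theory itself, in order to reach categories
such as Banach spaces.

\end{document}
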